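\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jj}{\mathfrak{j}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Cells of nested Hilbert schemes]{The nested Hilbert schemes of a torus knot singularity and their affine cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Oblomkov, Rasmussen and Shende that the nested Hilbert schemes of a plane curve singularity with one Puiseux pair are paved by affine spaces of explicit dimensions. A nested pair of ideals is treated as a pair of lattices inside the local ring. In echelon coordinates the equations of a stratum are triangular, and a simple rule names the coordinate that each equation eliminates. No lifting of syzygies, duality, or result on compactified Jacobians or affine Springer fibers is needed.
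\end{abstract}

\maketitle

\section{Overview}

Consider a germ $X$ of a complex plane curve whose link is the $(k,n)$ torus knot. Write $\oO$ for its complete local ring and $M$ for the maximal ideal. The nested Hilbert schemes of $X$ are the following varieties of pairs of ideals:
\[
X^{[l\le l+m]}=\{(J,I)\mid J\supset I\supset MJ,\ \dim \oO/J=l,\ \dim J/I=m\}.
\]
Oblomkov, Rasmussen and Shende \cite{ORS} conjectured that the weight polynomials of these varieties determine the HOMFLY homology of the link. Their main theorem computes the weight polynomials by means of a cell decomposition.

To state it, let $\Gamma\subset\ZZ_{\ge0}$ be the semigroup generated by the coprime integers $n$ and $k$. A \emph{semigroup ideal} is a nonempty subset $\jj\subset\Gamma$ with $\jj+\Gamma\subset\jj$. Let $\gamma_1,\dots,\gamma_r$ be its minimal generators. An \emph{expression} of $c\in\jj$ is a triple $(i,\alpha,\beta)$ with $\alpha,\beta\in\ZZ_{\ge0}$ and $c=\gamma_i+\alpha n+\beta k$. The elements having at least two expressions form a set $\sigma\jj$.

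\begin{theorem}[{\cite[Theorem 5]{ORS}}]\label{thm:main}
The variety $X^{[l\le l+m]}$ is paved by affine spaces $X^{[\jj\supset\ii]}$, one for each pair of semigroup ideals with
\[
\jj\supset\ii\supset\jj+\Gamma_{>0},\qquad \#(\Gamma\setminus\jj)=l,\qquad \#(\jj\setminus\ii)=m.
\]
If $\jj$ has minimal generators $\gamma_1,\dots,\gamma_r$, then $\sigma\jj$ is a semigroup ideal with $r$ minimal generators $s_1,\dots,s_r$, and the dimension of $X^{[\jj\supset\ii]}$ is
\[
N(\jj\supset\ii)=\sum_{\gamma_i\in\ii}\#(\Gamma_{>\gamma_i}\setminus\ii)
+\sum_{\gamma_i\notin\ii}\#(\Gamma_{>\gamma_i}\setminus\jj)
-\sum_{i=1}^r\#(\Gamma_{>s_i}\setminus\ii).
\]
\end{theorem}

The purpose of this note is to give a simpler proof. As in \cite{ORS}, the germ need not be quasihomogeneous.

Pavings of this kind go back to Lusztig and Smelt \cite{LS}, and to Piontkowski \cite{Pi}, who solved the equations for the strata of compactified Jacobians degree by degree. The proof in \cite{ORS} adapts Piontkowski's method. It establishes a criterion for syzygies to lift, adjoins auxiliary variables for the lifts, and shows that the linear parts of the resulting equations are independent by classifying the ways in which a translated staircase can cross two others. A second pass handles $m>0$.

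Later approaches pass through other spaces. Garner and Kivinen \cite{GK} and Gorsky, Simental and Vazirani \cite{GSV} view flags of ideals as chains of lattices, and so as points of generalized affine Springer fibers. The theory of Goresky, Kottwitz and MacPherson \cite{GKM} then gives pavings of parabolic Hilbert schemes of $x^k=y^n$ \cite{GSV}. Deng and Su \cite{DS} treat $m=0$ for a class of germs allowing a second Puiseux pair. They use Gorenstein duality to pass to the compactified Jacobian, and build on its paving by Gorsky, Mazin and Oblomkov \cite{GMO}.

The work closest to ours is \cite[\S3.1]{GMO}, which describes a stratum of the compactified Jacobian by choosing a $\CC[[x]]$-basis and imposing stability under $y$. We borrow that idea, along with Piontkowski's induction on the degree, but apply it inside $\oO$ and to both ideals at once. The only condition to impose is then $yJ\subset I$, and in each degree its equations lie on the edges of an $n$-cycle. The difficulty special to Hilbert schemes is that the gaps of $\Gamma$ remove variables from the vertices of this cycle. The new step is Lemma~\ref{lem:pivot}: when the cycle is suitably numbered, the gaps occupy a final segment, and one can read off which variable each equation eliminates.

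\subsection*{Conventions}
Varieties carry their reduced structure. A paving by affine spaces is a finite filtration by closed subvarieties whose successive differences are isomorphic to affine spaces. We have spelled out the nesting condition and the definition of $\sigma\jj$ in the sense in which they are used in \cite[\S\S3.2--3.3]{ORS}. In particular, Lemma~\ref{lem:corners} shows that the $s_i$ are the convex corners of the staircase drawn there.

\section{Equations for the cells}

\subsection{Semigroups, lattices, and strata}

We use one classical fact about plane curves \cite[Chapters 2 and 5]{W}: a germ whose link is the $(k,n)$ torus knot has, in suitable coordinates, a parametrization $x=t^n$, $y=t^k+(\text{higher terms})$. Thus $\oO\subset\CC[[t]]$ and $M=(x,y)$. By Weierstrass division, $\oO$ is free over $\CC[[x]]$ with basis $1,y,\dots,y^{n-1}$.

Every integer $c$ can be written uniquely as
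\begin{equation}\label{eq:rows}
c=pk+hn\quad\text{with } 0\le p<n,\qquad\text{and then}\qquad c\in\Gamma\iff h\ge0.
\end{equation}
For $c\in\Gamma$ put $\phi_c=x^hy^p=t^c+\cdots$. These elements form a topological basis of $\oO$, and
\begin{equation}\label{eq:mult}
x\phi_c=\phi_{c+n},\qquad y\phi_c=\phi_{c+k}+(\text{a combination of the }\phi_e\text{ with }e>c+k).
\end{equation}

A \emph{lattice} is a $\CC[[x]]$-submodule $V\subset\oO$ of finite codimension. Its \emph{symbol} $\ord V\subset\Gamma$ is the set of $t$-adic orders of its nonzero elements, and $\dim\oO/V=\#(\Gamma\setminus\ord V)$. Since $\oO=\CC[[x]][y]$, two lattices $J,I$ are ideals with $J\supset I\supset MJ$ if and only if
\begin{equation}\label{eq:nested}
J\supset I\supset xJ\qquad\text{and}\qquad yJ\subset I.
\end{equation}
In that case their symbols are semigroup ideals with $\jj\supset\ii\supset\jj+\Gamma_{>0}$. Let $X^{[\jj\supset\ii]}$ be the locus of nested pairs of ideals with these symbols.

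A lattice of codimension at most $l+m$ contains $x^{l+m}\oO$, and hence contains the space $F$ of all elements of order at least $n(l+m+k)$. So $X^{[l\le l+m]}$ is a closed subvariety of a product of two Grassmannians of $\oO/F$. To fix a symbol is to fix a Schubert cell for the filtration by order. The loci $X^{[\jj\supset\ii]}$ are therefore the successive differences of a filtration by closed subvarieties.

For the rest of the section we fix a pair $\jj\supset\ii$ as in Theorem~\ref{thm:main}, and put
\[
A=\jj\setminus(\jj+n).
\]
This set consists of the least element of $\jj$ in each residue class modulo $n$. For $a\in A$, let $a'$ be the element of $A$ congruent to $a+k$. Since $a+k\in\jj$, we have $a+k\in a'+n\ZZ_{\ge0}$.

\begin{lemma}\label{lem:corners}
The minimal generators of $\jj$ are the elements of $A\setminus(A+k)$. The set $\sigma\jj$ is a semigroup ideal, and its minimal generators are the elements of $(A+k)\setminus A$. In particular, $\jj$ and $\sigma\jj$ have equally many minimal generators.
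\end{lemma}

\begin{proof}
If $a\in A$ then $a-k-n\notin\jj$, so $a-k\in A$ exactly when $a-k\in\jj$. Hence $A\setminus(A+k)=\{a\in\jj\mid a-n,\,a-k\notin\jj\}$, which is the first claim. Next, the definition of $A$ gives
\[
S:=(A+k)\setminus A=\{s\mid s-n\in\jj,\ s-k\in\jj,\ s-n-k\notin\jj\}.
\]
So $s\in S$ means that $s$ has an expression with $\alpha>0$ and an expression with $\beta>0$, but none with both. Thus $S\subset\sigma\jj$. Clearly $\sigma\jj+\Gamma\subset\sigma\jj$.

Let $s$ be a minimal generator of $\sigma\jj$. As $s-n,\,s-k\notin\sigma\jj$, at most one expression of $s$ has $\alpha>0$, and at most one has $\beta>0$. None has $\alpha=\beta=0$, because each $\gamma_i$ has only one expression. Since $s$ has at least two expressions, $s\in S$. So $S$ generates $\sigma\jj$. It does so minimally, because $s\in S+\Gamma_{>0}$ implies $s-n-k\in\jj$.
\end{proof}

\subsection{Coordinates and equations}

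For $a\in A$ set
\[
G_a=\begin{cases}\Gamma_{>a}\setminus\ii&\text{if }a\in\ii,\\ \Gamma_{>a}\setminus\jj&\text{if }a\notin\ii.\end{cases}
\]
Let $\Lambda$ be the affine space with a coordinate $\lambda_a^d$ for each $a\in A$ and $d>0$ such that $a+d\in G_a$. We call $d$ the \emph{degree} of this coordinate, and we put $\lambda_a^d=0$ when $a+d\notin G_a$. Given $\lambda\in\Lambda$, define
\[
f_{a+hn}=x^h\Bigl(\phi_a+\sum_{a+d\in G_a}\lambda_a^d\,\phi_{a+d}\Bigr)\quad(a\in A,\ h\ge0),
\qquad f_c=\phi_c\quad(c\in\Gamma\setminus\jj).
\]
Each $f_c$ has leading term $\phi_c$, so $(f_c)_{c\in\Gamma}$ is another topological basis of $\oO$. Let $J_\lambda$ and $I_\lambda$ be the closed spans of $(f_c)_{c\in\jj}$ and $(f_c)_{c\in\ii}$.

\begin{lemma}\label{lem:chart}
The map $\lambda\mapsto(J_\lambda,I_\lambda)$ is an isomorphism from $\Lambda$ onto the variety of pairs of lattices $J\supset I\supset xJ$ with symbols $\jj$ and $\ii$.
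\end{lemma}

\begin{proof}
The map is a morphism. It lands in this variety because $xf_c=f_{c+n}$ for $c\in\jj$, and $\jj+n\subset\ii$.

Conversely, let $(J,I)$ be given. For $a\in A$, take $V=I$ if $a\in\ii$ and $V=J$ otherwise. Then $V$ contains exactly one element of the form $\phi_a+\sum_{a+d\in G_a}\lambda_a^d\phi_{a+d}$, namely a row of its reduced echelon matrix. The coefficients of this row are regular functions on the Schubert cell. This determines the only possible preimage $\lambda$. For this $\lambda$ we have $J_\lambda\subset J$, and also $I_\lambda\subset I$ since $xJ\subset I$. Both inclusions are equalities because the symbols agree.
\end{proof}

It remains to impose $yJ\subset I$. For $a\in A$, expand $yf_a$ in the new basis:
\begin{equation}\label{eq:expand}
yf_a=f_{a+k}+\sum_{d>0,\ a+k+d\in\Gamma}E_a^d(\lambda)\,f_{a+k+d}.
\end{equation}

\begin{lemma}\label{lem:equations}
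The stratum $X^{[\jj\supset\ii]}$ is cut out of $\Lambda$ by the equations
\begin{equation}\label{eq:system}
E_a^d=0\qquad\text{for all }a\in A\text{ and }d>0\text{ with }a+k+d\in\Gamma\setminus\ii.
\end{equation}
Moreover,
\[
E_a^d=\lambda_a^d-\lambda_{a'}^d+(\text{a polynomial in the coordinates of degree}<d).
\]
\end{lemma}

\begin{proof}
The $f_a$ with $a\in A$ generate $J_\lambda$ over $\CC[[x]]$. So $yJ_\lambda\subset I_\lambda$ if and only if each $yf_a$ lies in $I_\lambda$. Since $a+k\in\ii$, this is condition \eqref{eq:system}, and the first claim follows from \eqref{eq:nested} and Lemma~\ref{lem:chart}.

Now use \eqref{eq:mult} to compare coefficients of $\phi_{a+k+d}$ in \eqref{eq:expand}. On the left we get $\lambda_a^d$ plus an affine function of coordinates of lower degree. On the right, $f_{a+k}$ is a power of $x$ times $f_{a'}$ and contributes $\lambda_{a'}^d$. The summand of index $d$ contributes $E_a^d$. A summand of index $e$ with $0<e<d$ contributes either zero or $E_a^e$ times a coordinate of degree $d-e$. Induction on $d$ gives the second claim.
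\end{proof}

\subsection{Elimination}

\begin{lemma}\label{lem:pivot}
Fix $d>0$. The equations $E_a^d=0$ in \eqref{eq:system} can be ordered so that each contains, with coefficient $\pm1$, a coordinate of degree $d$ occurring in none of the earlier ones.
\end{lemma}

We call this coordinate the \emph{pivot} of the equation.

\begin{proof}
Number the elements of $A$ so that
\[
b_p:=a_p+d=pk+h_pn\qquad(0\le p<n),
\]
and read subscripts modulo $n$. Then $a_{p-1}'=a_p$, and the inequalities $a_p\le a_{p-1}+k$ give
\[
h_0\ge h_1\ge\dots\ge h_{n-1}.
\]
Abbreviate $\lambda_p=\lambda_{a_p}^d$ and $E_p=E_{a_{p-1}}^d$. The equation $E_p=0$ is imposed exactly when $b_{p-1}+k\in\Gamma\setminus\ii$, and it has the form
\[
\lambda_{p-1}-\lambda_p+(\text{a polynomial in coordinates of lower degree})=0.
\]
We first observe the following.
\begin{itemize}
\item[$(*)$] Suppose that $E_p$ is imposed and $q\in\{p-1,p\}$. Then $b_q\notin\ii$. If moreover $b_q\in\Gamma$, then $\lambda_q$ is a coordinate.
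\end{itemize}
Indeed, $a_{p-1}+k=a_q+g$ for some $g\in\Gamma$. Hence $b_q+g=b_{p-1}+k\notin\ii$, and so $b_q\notin\ii$. If $a_q\notin\ii$, then $g>0$ because $a_{p-1}+k\in\ii$, and so even $b_q\notin\jj$. In either case $b_q\in\Gamma$ implies $b_q\in G_{a_q}$, which proves $(*)$.

Let $a_z$ be the largest element of $A$. Then $b_z$ exceeds the element of $A$ in its residue class, so $b_z\in\jj+n\subset\ii$. Hence $h_z\ge0$, and $E_z$ is not imposed, by $(*)$. For an imposed equation $E_p$, we choose the pivot using $(*)$ and \eqref{eq:rows}.
\begin{itemize}
\item If $p<z$, take $\lambda_p$. This is a coordinate because $h_p\ge h_z\ge0$.
\item If $p>z$, take $\lambda_{p-1}$. This is a coordinate because $b_{p-1}+k=pk+h_{p-1}n$ lies in $\Gamma$, so that $h_{p-1}\ge0$.
\end{itemize}
Order the imposed equations as they appear in the list
\[
E_0,E_1,\dots,E_{z-1},\quad E_{n-1},E_{n-2},\dots,E_{z+1}.
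\]
The only other equation of degree $d$ that can contain the pivot of $E_p$ is $E_{p+1}$ if $p<z$, and $E_{p-1}$ if $p>z$. That equation is either $E_z$ or later in the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Arrange the finitely many equations \eqref{eq:system} by increasing degree, and within each degree as in Lemma~\ref{lem:pivot}. By Lemma~\ref{lem:equations}, each one expresses its pivot as a polynomial in the earlier pivots and the coordinates that are not pivots. Thus $X^{[\jj\supset\ii]}$ is the graph of a polynomial map, and projection to the nonpivot coordinates is an isomorphism onto an affine space. Its dimension is the number of coordinates minus the number of equations:
\[
\sum_{a\in A}\#G_a-\sum_{s\in A+k}\#(\Gamma_{>s}\setminus\ii).
\]
An element of $A\cap(A+k)$ lies in $\ii$, so it contributes equally to the two sums. By Lemma~\ref{lem:corners}, the remaining terms are indexed by $\gamma_1,\dots,\gamma_r$ and by $s_1,\dots,s_r$. They give exactly $N(\jj\supset\ii)$.
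\end{proof}

\begin{remark}
The pivots depend only on $n$, $k$, $\jj$ and $\ii$. So the same echelon coefficients are global coordinates on the cell for every germ with the given link.
\end{remark}

\section{An example}

Take $n=3$, $k=7$, and let $\jj$ be generated by $6$ and $10$, as in the example of \cite[\S3.1]{ORS}. Put $\ii=\jj\setminus\{10\}$. Then
\[
\Gamma\setminus\ii=\{0,3,7,10,14\},\qquad A=\{6,10,17\},\qquad A+k=\{13,17,24\},
\]
so $\sigma\jj$ is generated by $13$ and $24$. There are four coordinates:
\[
f_6=x^2+\lambda_6^1\,y+\lambda_6^4\,xy+\lambda_6^8\,y^2,\qquad
f_{10}=xy+\lambda_{10}^4\,y^2,\qquad f_{17}=xy^2.
\]
The only equation is $E_6^1=0$. In degree $1$ we have $(b_0,b_1,b_2)=(18,7,11)$ and $z=0$, so this is the equation $E_2$ of Lemma~\ref{lem:pivot}. The variable $\lambda_2=\lambda_{10}^1$ is missing because $11\notin\Gamma$, and the rule selects $\lambda_1=\lambda_6^1$. Indeed, $yf_6-xf_{10}=\lambda_6^1y^2+\cdots$, so the equation reads $\lambda_6^1=0$. The cell is $\AA^3$, in agreement with $N(\jj\supset\ii)=3+1-1$.

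\end{document}
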